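\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage{hyperref}

\def\co{\colon\thinspace}
\def\spinc{\mathrm{Spin}^c}
\def\CPbar{\overline{\mathbb CP^2}}
\def\HF{\widehat{HF}}
\def\HFK{\widehat{HFK}}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Property G from a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni proved that zero surgery on a null-homologous knot $K\subset Y$ preserves the Thurston norm and fiberedness, provided that $K$ bounds a surface in $(Y\times[0,1])\#N\CPbar$ whose genus is below the Seifert genus in the same homology class. We give a short proof of this theorem and of its companion for disks. The surface forces one map in the large surgery formula to be surjective. After that, the surgery exact triangle is needed only as an inequality between dimensions.
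\end{abstract}

\section{Introduction}

Zero surgery on a knot turns each Seifert surface $F$ into a closed surface $\widehat F$. One would like to know when $\widehat F$ inherits the minimality of $F$, and when a fibration with fiber $\widehat F$ must come from a fibration of the knot complement. Ni \cite{NiG} found a $4$--dimensional condition which guarantees both. The purpose of this paper is to give a simpler proof of his result.

We work with smooth oriented manifolds, and our $3$--manifolds are connected. Throughout, $K$ is a null-homologous knot in a closed $3$--manifold $Y$, with exterior $M$ and meridian $\mu$. The result of $n$--surgery on $K$ is $Y_n(K)$. We write $\chi_-$ for the Thurston norm \cite{Thurston}. The following terminology is that of \cite{NiG}.

\begin{defn}
A \emph{Seifert-like surface} is a compact, possibly disconnected surface $F\subset Y$ with boundary $K$. Its class $\varphi\in H_2(Y,K)\cong H_2(M,\partial M)$ is a \emph{Seifert class}. Capping off $F$ gives a surface $\widehat F\subset Y_0(K)$, whose class is denoted $\widehat\varphi$.

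A properly embedded surface in a $3$--manifold is \emph{taut} if it minimizes $\chi_-$ in its homology class, has no null-homologous proper subsurface, and has no component, other than spheres, which is homologous to an embedded sphere.
\end{defn}

\begin{defn}
The knot $K$ has \emph{Property G with respect to} a Seifert class $\varphi$ if both of the following are true.

\noindent(G1) For each taut Seifert-like surface $F$ representing $\varphi$, the surface $\widehat F$ is taut.

\noindent(G2) If $\widehat\varphi$ is the fiber class of a fibration $Y_0(K)\to S^1$, then $K$ is fibered with fiber class $\varphi$.

\noindent It has \emph{Property G} if this is so for all Seifert classes.
\end{defn}

The property is modeled on Gabai's theorem about knots in $S^3$ \cite{G3}. Heegaard Floer homology has been used to establish it for knots in L-spaces \cite{NiFibred,AiNi}, and for knots with irreducible exterior in manifolds containing a non-separating sphere \cite{NiSphere}. The next two theorems are \cite[Theorems~1.5 and~1.7]{NiG}. In their statements
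\[
X=(Y\times[0,1])\#N\CPbar
\]
for some $N\ge0$, the map $\iota\co(Y,K)\to(X,K\times\{0\})$ is the inclusion, and $G\subset X$ is a connected, smoothly and properly embedded surface with boundary $K\times\{0\}$.

\begin{thm}[Ni]\label{thm:Genus}
Let $F$ be a connected taut Seifert surface for $K$. If $[G]=\iota_*[F]$ and $g(G)<g(F)$, then $K$ has Property G with respect to $[F]$.
\end{thm}

\begin{thm}[Ni]\label{thm:Disk}
If $G$ is a disk and $[G]$ lies in the image of $\iota_*$, then $K$ has Property G.
\end{thm}

We will obtain both from one statement. Note that the difference of two Seifert classes lies in $H_2(Y)$.

\begin{thm}\label{thm:Main}
Let $\varphi,\psi$ be Seifert classes with $[G]=\iota_*\psi$. Suppose that
\begin{equation}\label{eq:Hyp}
2g(G)+\chi_-(\varphi-\psi)<\chi_-(\varphi),
\end{equation}
where the norm on the left is taken in $Y$ and the one on the right in $M$. Then $K$ has Property G with respect to $\varphi$.
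\end{thm}

As in \cite{NiG}, the task is to bound the Floer homology of $Y_0(K)$ from below by the top knot Floer group. Ni computes the former as the homology of the mapping cone of $v^+_k+h^+_k$. This requires him to prove a zero surgery formula for non-torsion Spin$^c$ structures, together with a chain-level form of the exact triangle. He then compares $h^+_k$ with $v^+_k$ by the adjunction relation and treats three cases. Genus one needs another argument, which includes a Dehn filling theorem of Gabai and Lackenby.

None of these steps occurs here. We use the finite-dimensional hat theory, and we show that the map $\widehat v_k\co\HF(Y_n(K),\mathfrak s_k)\to\HF(Y,\mathfrak s)$ is \emph{surjective} for $k\ge g(G)$. Just below the top Alexander grading, surjectivity implies that
\[
\dim\HF(Y_n(K),\mathfrak s_k)-\dim\HF(Y,\mathfrak s)
\]
is twice the dimension of the top knot Floer group. By the exact triangle, this difference is also a lower bound for the dimension of $\HF(Y_0(K))$ in the corresponding Spin$^c$ structure. We never need to know the maps in that triangle. The argument is the same in every genus, and for torsion and non-torsion Spin$^c$ structures.

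\begin{rem}
Comparing the top knot Floer group with the zero surgery through a large surgery goes back to Ozsv\'ath and Szab\'o \cite[Corollary~4.5]{OSzKnot}. The surjectivity statement, Lemma~\ref{lem:Onto}, is a genus bound of a familiar kind. For knots in $S^3$ it amounts to $\nu\le g_4$ (see \cite{HW}), and splitting off a neighborhood of the surface is the method of \cite{OSzFourBall,Ras}. The closest general result we know is the relative adjunction inequality of Hedden and Raoux \cite{HR} for the $\tau$ invariants; see also \cite{Zemke}. We follow \cite{NiSphere,AiNi,NiG} in using twisted coefficients to exclude spheres and in passing from a rank inequality to Property G. The use of the singular Thurston norm in the disk case is also from \cite{NiG}. Our contribution is the observation that surjectivity and a dimension count suffice.
\end{rem}

Section~\ref{sect:Prelim} lists the standard results that we quote. Section~\ref{sect:Onto} proves the surjectivity of $\widehat v_k$. Section~\ref{sect:Zero} contains the dimension count and the proofs of the three theorems.

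\section{Preliminaries on Heegaard Floer homology}\label{sect:Prelim}

\subsection{Twisted coefficients}

Let $\Lambda$ be the Novikov field of series $\sum a_rT^r$ with real coefficients and real exponents. For a closed $3$--manifold $Z$, a class $\omega\in H_1(Z;\mathbb R)$ determines twisted groups $\HF(Z,\mathfrak s)$, which are finite-dimensional over $\Lambda$ \cite{AiPeters,NiSphere}. We regard $\omega$ as a homomorphism $H_2(Z)\to\mathbb R$ and leave it out of the notation. When a knot is present we take $\omega\in H_1(M;\mathbb R)$, so that it twists all surgeries at once. For $\alpha\in H_2(Z)$, let $\HF(Z,\alpha,k)$ be the sum of the $\HF(Z,\mathfrak s)$ with $\langle c_1(\mathfrak s),\alpha\rangle=2k$.

Twisting weights each holomorphic polygon by a power of $T$ whose exponent is additive under juxtaposition. The chain-level proofs of the formal properties in Subsections~\ref{subsect:Cob} and~\ref{subsect:Knot} therefore apply for every $\omega$. We also need three basic facts.

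\begin{enumerate}
\item[(a)] If $\ker\omega\subset\ker\omega'$, then the dimension of a hat group twisted by $\omega$ is at most that of the same group twisted by $\omega'$. Indeed, the second differential is a specialization of the first, so its rank is no larger.
\item[(b)] If $\HF(Z,\mathfrak s)\ne0$, then $\langle c_1(\mathfrak s),\alpha\rangle\le\chi_-(\alpha)$ for all $\alpha\in H_2(Z)$. This is the adjunction inequality \cite[Theorem~7.1]{OSzAnn2}, combined with (a) for $\omega'=0$.
\item[(c)] If $\HF(Z)\ne0$, then $\omega$ vanishes on every embedded sphere in $Z$ \cite[Lemma~3.3]{NiSphere}.
\end{enumerate}

\subsection{The cobordism map}\label{subsect:Cob}

A cobordism $W$, with a Spin$^c$ structure $\mathfrak S$ and an extension of the twisting, induces a map $\widehat F_{W,\mathfrak S}$ \cite{OSzFour,AiPeters}. We care only about images, so we ignore multiplication by units. Two properties will be used.

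\begin{itemize}
\item \emph{Composition} \cite[Theorem~3.4]{OSzFour}, \cite[Section~2]{AiPeters}. Let $W$ consist of $W_1$ followed by $W_2$, glued along $Z$. If $H^1(W_2)\to H^1(Z)$ is onto, then $\mathfrak S$ is determined by its two restrictions, and $\widehat F_{W,\mathfrak S}=\widehat F_{W_2,\mathfrak S|W_2}\circ\widehat F_{W_1,\mathfrak S|W_1}$.
\item \emph{Blow-up} \cite[Theorem~1.4]{OSzFour}. If $W$ is an iterated blow-up of $Y\times[0,1]$ and $c_1(\mathfrak S)$ takes the value $\pm1$ on each exceptional sphere, then $\widehat F_{W,\mathfrak S}$ is an isomorphism.
\end{itemize}

\subsection{The knot Floer chain complex}\label{subsect:Knot}

Fix $\mathfrak s\in\spinc(Y)$ and a Seifert class $\varphi$. We write the knot Floer complex \cite{OSzKnot,Ras} as a finitely generated free complex $C=C(K,\mathfrak s)$ over $\Lambda[U,V]$, in which a disk $\phi$ is counted with the factor $U^{n_w(\phi)}V^{n_z(\phi)}$. Each generator $\mathbf x$ has an Alexander grading $a(\mathbf x)$. If $U$ and $V$ are given the gradings $-1$ and $1$, then the differential preserves the grading. Replacing $\varphi$ by $\varphi+\alpha$, where $\alpha\in H_2(Y)$, adds $\frac12\langle c_1(\mathfrak s),\alpha\rangle$ to every $a(\mathbf x)$.

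The homology of $C/(U,V)$ in grading $j$ is $\HFK(K,\mathfrak s,\varphi,j)$. We omit $\mathfrak s$ to indicate the sum over all Spin$^c$ structures. Let $A_k$ be the part of $C$ in grading $k$. It is free over $\Lambda[UV]$, and we put $\widehat A_k=A_k/UVA_k$. In the usual notation, $\widehat A_k$ is $CFK^\infty\{\max(i,j-k)=0\}$. Setting $U=0$ and $V=1$ defines a chain map $\widehat A_k\to\widehat{CF}(Y,\mathfrak s)$, and we call the induced map
\[
\widehat v_k\co H_*(\widehat A_k)\to\HF(Y,\mathfrak s).
\]
It is immediate that
\begin{equation}\label{eq:Mono}
\widehat v_{k-1}=\widehat v_{k}\circ V_*,\qquad\text{and $\widehat v_k$ is an isomorphism for $k\gg0$.}
\end{equation}

For $n>0$, let $W'_n(K)\co Y_n(K)\to Y$ be the $2$--handle cobordism in which the capped-off class $\widehat\varphi_n$ has square $-n$. Let $\mathfrak x_k\in\spinc(W'_n(K))$ be the extension of $\mathfrak s$ with $\langle c_1(\mathfrak x_k),\widehat\varphi_n\rangle=2k-n$, and let $\mathfrak s_k$ be its restriction to $Y_n(K)$. Let $\mathfrak t_k\in\spinc(Y_0(K))$ agree with $\mathfrak s$ on $M$ and satisfy $\langle c_1(\mathfrak t_k),\widehat\varphi\rangle=2k$.

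\begin{thm}\label{thm:Surgery}
Fix $k$, and let $n$ be sufficiently large.
\begin{enumerate}
\item[(1)] There is an isomorphism $\HF(Y_n(K),\mathfrak s_k)\cong H_*(\widehat A_k)$ which identifies $\widehat F_{W'_n(K),\mathfrak x_k}$ with $\widehat v_k$.
\item[(2)] The groups $\HF(Y,\mathfrak s)$, $\HF(Y_0(K),\mathfrak t_k)$ and $\HF(Y_n(K),\mathfrak s_k)$ fit into an exact triangle.
\end{enumerate}
\end{thm}

Part (1) is the large surgery formula \cite[Theorem~4.4]{OSzKnot}, \cite[Theorem~2.3]{OSzInt}; for twisted coefficients see \cite[Proposition~2.5]{NiSphere}. Part (2) is the hat version of the integer surgery triangle \cite[Theorem~9.19]{OSzAnn2}, \cite[Theorem~2.2]{AiNi}. For general $n$ its middle term is the sum over all $\mathfrak t_{k+ln}$, $l\in\mathbb Z$, but for large $n$ only $l=0$ can contribute.

Finally, let $\Sigma$ be a surface of genus $h$ with one boundary component. The Borromean knot $B_h$ is $\partial\Sigma\times\{0\}$ in $\partial(\Sigma\times D^2)=\#^{2h}S^1\times S^2$. In the torsion Spin$^c$ structure $\mathfrak u$, its complex has zero differential and is generated by
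\[
H=\HF(\#^{2h}S^1\times S^2,\mathfrak u)=\bigoplus_{i=-h}^hH_i,
\]
where $H_i$ has Alexander grading $i$ \cite[Section~9]{OSzKnot}. The K\"unneth formula \cite[Theorem~7.1]{OSzKnot} gives
\begin{equation}\label{eq:Kunneth}
C(K\#B_h,\mathfrak s\#\mathfrak u)\simeq C(K,\mathfrak s)\otimes_\Lambda H.
\end{equation}
At $U=0$, $V=1$ this is the K\"unneth isomorphism for $\HF$, which is natural under cobordisms of a summand \cite[Proposition~4.4]{OSzAbGr}; see also \cite[Section~3]{HR}. In particular, the $3$--handle cobordism from $Y\#(\#^{2h}S^1\times S^2)$ to $Y$ induces a map of the form
\begin{equation}\label{eq:ThreeHandle}
\mathrm{id}\otimes\varepsilon\co\HF(Y,\mathfrak s)\otimes H\to\HF(Y,\mathfrak s),\qquad\varepsilon\co H\to\Lambda.
\end{equation}

\subsection{The Thurston norm and fiberedness}

Write $M$ as a connected sum of irreducible manifolds and of $\#^mS^1\times S^2$, and let $\Pi=H_2(\#^mS^1\times S^2)$. It is a direct summand of $H_2(Y)$ and of $H_2(M,\partial M)\cong H_2(Y_0(K))$. By tubing the standard spheres together, one represents any primitive element of $\Pi$ by an embedded sphere in $M$.

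Every Seifert class $\varphi$ has a taut Seifert-like representative $F$. Suppose that $K$ is nontrivial, meaning that it bounds no disk in $Y$. Then the component of $F$ which meets $K$ has positive genus. Hence there is an integer $d\ge1$ with
\begin{equation}\label{eq:d}
\chi_-(\varphi)=\chi_-(F)=2d-1,\qquad\chi_-(\widehat F)=2d-2.
\end{equation}

\begin{thm}\label{thm:Norm}
Let $K$ be nontrivial. Then $\HFK(K,\varphi,j)=0$ for $j>d$. If $\omega$ vanishes on $\Pi$, then $\HFK(K,\varphi,d)\ne0$.
\end{thm}

For $\omega=0$ this is the detection of the Thurston norm \cite{OSzGenus,NiNorm}, and the vanishing for other $\omega$ follows from (a). The twisted nonvanishing is proved in \cite[Theorem~3.8]{NiSphere} for irreducible $M$ and an open set of $\omega$, and \cite[Theorem~3.6]{NiSphere} is its analogue for closed irreducible manifolds. The K\"unneth formula and the additivity of the norm then give nonvanishing on a nonempty open subset of the annihilator of $\Pi$. This subset contains a class whose kernel on $H_2(Y)$ is exactly $\Pi$, so (a) gives the statement above.

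\begin{thm}[{\cite{Gh,NiFibred}, \cite[Theorem~3.9]{NiSphere}}]\label{thm:Fibered}
Let $M$ be irreducible, and let $F$ be a connected Seifert surface. If $\HFK(K,[F],g(F))\cong\Lambda$, then $K$ is fibered with fiber $F$.
\end{thm}

\begin{thm}\label{thm:Bundle}
Let $Z$ fiber over $S^1$ with connected fiber $S$ of positive genus, and let $\omega$ be an integral class with $\omega\cdot[S]\ne0$. Then $\dim\HF(Z,[S],g(S)-1)\le2$.
\end{thm}

Indeed, the corresponding group $HF^+$ has rank one. For $g(S)=1$ this is the main theorem of \cite{AiPeters}. For $g(S)>1$ it is \cite[Theorem~5.2]{OSzSympl} in the untwisted case, and (a) applies.

\section{Surjectivity of $\widehat v_k$ via blow-ups}\label{sect:Onto}

Property G is insensitive to the orientation of $Y$, and the map $(y,t)\mapsto(y,1-t)$ identifies $Y\times[0,1]$ with $(-Y)\times[0,1]$ as oriented manifolds. So we may assume from now on that $K$ lies in the \emph{outgoing} end of the cobordism $X\co Y\to Y$.

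\begin{lem}\label{lem:Onto}
Suppose that $[G]=\iota_*\psi$, and use $\psi$ to define the Alexander grading. Then $\widehat v_k$ is surjective for all $k\ge g(G)$, all $\mathfrak s$ and all $\omega$.
\end{lem}

\begin{proof}
Put $h=g(G)$ and $K'=K\#B_h\subset Y'=Y\#(\#^{2h}S^1\times S^2)$. Give $K'$ the Seifert class $\psi'=\psi+[\Sigma]$, and let $\widehat v'_0$ be the map $\widehat v_0$ for $(K',\mathfrak s\#\mathfrak u)$. Choose $n$ so large that Theorem~\ref{thm:Surgery}(1) applies to $\widehat v'_0$.

Blow up $X$ at $n$ interior points of $G$. We obtain a cobordism $X'$ and a proper transform $G'\subset X'$ of genus $h$, with
\[
[G']=\iota_*\psi-(E_1+\dots+E_n),
\]
where the $E_i$ are the new exceptional classes. Twist $X'$ by pulling back from $Y$.

The surface $G'$ is built from a collar of $K$ by taking the boundary sum with $\Sigma$ and then adding a disk. Thicken this description. A regular neighborhood of the union of $G'$ and the outgoing end is built from a collar of $Y$ by taking the boundary sum with $\Sigma\times D^2$ and then adding a $2$--handle along $K'$. Capping off $\psi'$ in this handle gives the class
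\[
\widehat\psi'_n=\pm(\iota_*\psi-[G'])=\pm(E_1+\dots+E_n),
\]
which has square $-n$. This determines the framing of the handle. Thus $X'$ is a composition
\[
Y\xrightarrow{\ W_1\ }Y'_n(K')\xrightarrow{\ W_2\ }Y'\xrightarrow{\ W_3\ }Y,
\]
where $W_1$ is the complement of the neighborhood, $W_2=W'_n(K')$, and $W_3$ is the $3$--handle cobordism of (\ref{eq:ThreeHandle}).

Extend $\mathfrak s$ to $\mathfrak S\in\spinc(X')$ so that $c_1(\mathfrak S)$ is $\pm1$ on every exceptional sphere, choosing the signs so that $\langle c_1(\mathfrak S),\widehat\psi'_n\rangle=-n$. Then $\mathfrak S|Y'=\mathfrak s\#\mathfrak u$ and $\mathfrak S|W_2=\mathfrak x_0$. Since $K'$ is null-homologous and $n\ne0$, the restriction maps $H^1(W_3)\to H^1(Y')$ and $H^1(W_2\cup W_3)\to H^1(Y'_n(K'))$ are isomorphisms. The composition law gives
\[
\widehat F_{X',\mathfrak S}=(\mathrm{id}\otimes\varepsilon)\circ\widehat v'_0\circ\widehat F_{W_1,\mathfrak S|W_1}.
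\]
The left side is an isomorphism by the blow-up formula. Hence $(\mathrm{id}\otimes\varepsilon)\circ\widehat v'_0$ is surjective.

By (\ref{eq:Kunneth}), the map $\widehat v'_0$ is the direct sum of the maps $\widehat v_{-i}\otimes\mathrm{id}_{H_i}$ for $|i|\le h$. By (\ref{eq:Mono}), the image of $\widehat v_j$ increases with $j$. So for $k\ge h$ we have $\im\widehat v'_0\subset(\im\widehat v_k)\otimes H$. Applying $\mathrm{id}\otimes\varepsilon$, we find that $\im\widehat v_k$ is all of $\HF(Y,\mathfrak s)$.
\end{proof}

\section{The zero surgery}\label{sect:Zero}

\subsection{A rank inequality}

The first lemma is pure algebra and does not involve $G$.

\begin{lem}\label{lem:Cone}
If $\HFK(K,\mathfrak s,\varphi,j)=0$ for all $j>d$, then there is an exact triangle
\[
\cdots\to H_*(\widehat A_{d-1})\xrightarrow{\ \widehat v_{d-1}\ }\HF(Y,\mathfrak s)\to\HFK(K,\mathfrak s,\varphi,d)^{\oplus2}\to\cdots.
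\]
\end{lem}

\begin{proof}
Define $Q_j$ by the short exact sequence
\[
0\to A_{j-1}\xrightarrow{\ V\ }A_j\to Q_j\to0.
\]
It has a basis consisting of the $U^{a(\mathbf x)-j}\mathbf x$ with $a(\mathbf x)\ge j$. When $Q_j$ is filtered by the exponent of $U$, its graded pieces are the parts of $C/(U,V)$ in gradings at least $j$. Hence $Q_j$ is acyclic for $j>d$, and $H_*(Q_d)\cong\HFK(K,\mathfrak s,\varphi,d)$.

Multiplication by $UV$ is injective on $A_{j-1}$ and $A_j$, with cokernels $\widehat A_{j-1}$ and $\widehat A_j$, and it is zero on $Q_j$. Taking the mapping cone of $UV$ on each term of the sequence, we get an exact triangle
\[
\cdots\to H_*(\widehat A_{j-1})\xrightarrow{\ V_*\ }H_*(\widehat A_j)\to H_*(Q_j)^{\oplus2}\to\cdots.
\]
For $j>d$ it shows that $V_*$ is an isomorphism. So $\widehat v_d$ is an isomorphism by (\ref{eq:Mono}), and the case $j=d$ is the desired triangle.
\end{proof}

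\begin{prop}\label{prop:Rank}
In the situation of Theorem~\ref{thm:Main}, let $K$ be nontrivial and let $d$ be as in (\ref{eq:d}). Then, for every $\omega$,
\[
\dim\HF(Y_0(K),\widehat\varphi,d-1)\ge2\dim\HFK(K,\varphi,d).
\]
\end{prop}

\begin{proof}
Fix $\mathfrak s$ and define the Alexander grading by $\varphi$. We first check that $\widehat v_{d-1}$ is surjective, for which we may assume that $\HF(Y,\mathfrak s)\ne0$. Put $e=\frac12\langle c_1(\mathfrak s),\varphi-\psi\rangle$. By (b) and (\ref{eq:Hyp}),
\[
2e\le\chi_-(\varphi-\psi)\le2d-2-2g(G).
\]
In the grading defined by $\psi$, our map has index $d-1-e\ge g(G)$. So it is surjective by Lemma~\ref{lem:Onto}.

Now take $n$ large. Using parts (2) and (1) of Theorem~\ref{thm:Surgery}, and then Lemma~\ref{lem:Cone}, which applies by Theorem~\ref{thm:Norm}, we get
\begin{align*}
\dim\HF(Y_0(K),\mathfrak t_{d-1})&\ge\dim\HF(Y_n(K),\mathfrak s_{d-1})-\dim\HF(Y,\mathfrak s)\\
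&=\dim H_*(\widehat A_{d-1})-\dim\HF(Y,\mathfrak s)\\
&=2\dim\HFK(K,\mathfrak s,\varphi,d).
\end{align*}
Summing over $\mathfrak s$ finishes the proof.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:Main}}

We assume that $K$ is nontrivial, and dispose of the trivial knot in Remark~\ref{rem:Unknot}. Let $F$ be any taut Seifert-like surface representing $\varphi$.

\begin{proof}[Proof of (G1)]
The group $H_2(Y_0(K))/\Pi$ is free abelian, and $H_1(M;\mathbb R)\cong H_1(Y_0(K);\mathbb R)$. So we can choose $\omega$ whose kernel on $H_2(Y_0(K))$ is exactly $\Pi$. Theorem~\ref{thm:Norm} and Proposition~\ref{prop:Rank} give
\[
\HF(Y_0(K),\widehat\varphi,d-1)\ne0.
\]
By (b) and (\ref{eq:d}), the surface $\widehat F$ minimizes $\chi_-$. By (c), every embedded sphere in $Y_0(K)$ has its class in $\Pi$.

The isomorphism $H_2(Y_0(K))\cong H_2(M,\partial M)$ matches the components of $\widehat F$ with those of $F$. So $\widehat F$ has no null-homologous proper subsurface. Suppose that a component $S$ of $\widehat F$ is not a sphere but is homologous to one. Then $[S]\in\Pi$. Since $S$ is connected, $[S]$ is zero or primitive, so it is represented by an embedded sphere in $M$. The corresponding component of $F$ then violates tautness. Hence $\widehat F$ is taut.
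\end{proof}

\begin{proof}[Proof of (G2)]
Suppose that $Y_0(K)$ fibers with fiber class $\widehat\varphi$. Since $\mu\cdot\widehat\varphi=\pm1$, the fiber is connected, and its class is not in $\Pi$. By the previous proof the fiber is not a sphere, so $Y_0(K)$ is irreducible. A ball in $Y_0(K)$ cannot contain the core of the surgery, which is homologically essential. Thus $M$ is irreducible too, and $\Pi=0$.

By (G1), $\widehat F$ is a taut surface homologous to the fiber, so it is isotopic to the fiber \cite[Section~3]{Thurston}. In particular $F$ is connected of genus $d$. Take $\omega=[\mu]$. Theorem~\ref{thm:Norm}, Proposition~\ref{prop:Rank} and Theorem~\ref{thm:Bundle} give
\[
0<2\dim\HFK(K,\varphi,d)\le\dim\HF(Y_0(K),\widehat\varphi,d-1)\le2.
\]
By Theorem~\ref{thm:Fibered}, $K$ is fibered with fiber $F$.
\end{proof}

\begin{rem}\label{rem:Unknot}
A trivial knot always has Property G. In this case $M=(S^1\times D^2)\#Y$ and $Y_0(K)=(S^1\times S^2)\#Y$. The latter fibers only if $Y=S^3$, which gives (G2). Additivity of the norm gives $\chi_-(\varphi)=\chi_-(\widehat\varphi)$. So if $F$ is taut, then $\widehat F$ minimizes $\chi_-$, and the component of $F$ meeting $K$ is a disk. Any component of $\widehat F$ other than a sphere therefore has intersection number zero with $\mu$. A sphere in $Y_0(K)$ with this property has its class in $\Pi$, and the second paragraph of the proof of (G1) applies.
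\end{rem}

\subsection{The proofs of Theorems~\ref{thm:Genus} and~\ref{thm:Disk}}

\begin{proof}[Proof of Theorem~\ref{thm:Genus}]
Take $\varphi=\psi=[F]$. Then $2g(G)<2g(F)-1=\chi_-(\varphi)$, which is (\ref{eq:Hyp}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Disk}]
By Remark~\ref{rem:Unknot} we may assume that $K$ is nontrivial. Write $[G]=\iota_*\psi$. The natural projection $X\to Y$ sends $G$ to a singular disk representing $\psi$. Given a Seifert class $\varphi$, glue this disk, with reversed orientation, to a taut Seifert-like surface representing $\varphi$. By (\ref{eq:d}), the result is a singular closed surface in the class $\varphi-\psi$ with $\chi_-=\chi_-(\varphi)-1$. Gabai proved that singular surfaces compute the same norm as embedded ones \cite[Corollary~6.18]{G1}. Hence $\chi_-(\varphi-\psi)<\chi_-(\varphi)$, which is (\ref{eq:Hyp}) for $g(G)=0$.
\end{proof}

\end{document}
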